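# The quantum complexity of local graph centrality estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how fast a quantum computer can approximate the PageRank or heat kernel score of one node of a directed graph with $n$ nodes, $m$ arcs and maximum degree $\Delta$. For PageRank, the optimal classical cost is essentially $n^{1/2}\min(\Delta,\sqrt m)^{1/2}$. We give a quantum algorithm of cost $\tilde O(n^{1/3}\min(\Delta,\sqrt m)^{1/6})$, and prove a quantum lower bound of $n^{1/3-o(1)}\min(\Delta,m^{3/5}n^{-1/5})^{1/6}$ for all but very small $\Delta$. In terms of $n$ and $\Delta$, the complexity is therefore $n^{1/3}\Delta^{1/6}$ up to a factor $n^{o(1)}$, and for $\Delta\le n^{2/5}$ this holds even on graphs with $2n$ arcs. For a random target the complexity is $(nm)^{1/6}$, again up to $n^{o(1)}$. The lower bounds rest on a recording argument for sparse random graphs that can be queried from both ends of every arc.

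## 1 Introduction

A local graph algorithm answers a question about one node after reading a small part of the graph. Centrality estimation is a basic example. We are given query access to a directed graph $G$ and a target node $v$, and we want a $(1\pm\epsilon)$-approximation of the PageRank or heat kernel score $P(v)$ with probability $1-\delta$.

Bressan, Peserico and Pretto [11] gave the first algorithms that are sublinear for every graph and target, and asked for the true complexity. For classical algorithms and PageRank, their question has since been answered. Let $\Delta$ be the smaller of the maximum indegree and the maximum outdegree. Wang, Wei, Wen and Yang [26] obtained the bound $O(n^{1/2}\min(\Delta,\sqrt m)^{1/2})$, which is optimal up to $n^{o(1)}$ unless the indegrees are bounded [24, 26]. For a uniformly random target the complexity is $\tilde\Theta(\sqrt m)$ [7, 20]. Thorup and Wang [23] even showed that a known algorithm is instance-optimal, up to polylogarithmic factors, on every sparse graph.

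These results leave open what a quantum computer can do with the same queries. PageRank has been a candidate for quantum speedups since at least 2012 [14]. Yet the only worst-case guarantee we know of is the $\tilde O(\sqrt n)$ bound obtained by applying amplitude estimation to the random walk. On graphs of polylogarithmic degree, that is no faster than the classical algorithm.

**Our Results.** All statements hold for both centralities. The first is an algorithm.

**Theorem 1.** *A quantum algorithm computes a $(1\pm\epsilon)$-approximation of $P(v)$ with probability $1-\delta$, for every $G$ and $v$, using $\tilde O\big(n^{1/3}\min(\Delta,\sqrt m)^{1/6}\big)$ queries and elementary operations in expectation.*

The second shows that both exponents are right.

**Theorem 2.** *Let $2n\le m\le n^2$ and $\log^3 n\le\Delta\le n$. For heat kernel, assume also $\Delta=(\log n)^{\omega(1)}$. Suppose a quantum algorithm approximates $P(v)$ within a constant factor with probability $2/3$ on all graphs with $n$ nodes, at most $m$ arcs, and all degrees at most $\Delta$. Then in the worst case its number of queries is at least*
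$$n^{-o(1)}\min\big(n^{1/3}\Delta^{1/6},\ n^{3/10}m^{1/10}\big).$$

Some restriction on $\Delta$ is necessary, since very small indegrees make the problem easy [24]. The third result concerns random targets, and it also covers the personalized score $P_s(v)$ of $v$ with respect to a source $s$. Write $d=m/n$.

**Theorem 3.** *On average over a uniformly random target $v$, the algorithm of Theorem 1 has cost $\tilde O((nm)^{1/6})$. For any $s$ and $n^{-O(1)}\le\theta\le1$, one can estimate $P_s(v)$ within $\epsilon\max(P_s(v),\theta)$ at average cost $\tilde O(d^{1/6}\theta^{-1/3})$. Conversely, let $2n\le m\le n^2$, $\epsilon=1/2$ and $\theta=1/n$. On graphs with at most $m$ arcs, both tasks require $(nm)^{1/6}n^{-o(1)}$ quantum queries on average.*

Up to factors $n^{o(1)}$, the picture for PageRank is as follows.

| Setting | Classical | Quantum |
|---|---|---|
| degrees at most $\Delta$ | $n^{1/2}\Delta^{1/2}$ | $n^{1/3}\Delta^{1/6}$ |
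| random target | $m^{1/2}$ | $(nm)^{1/6}$ |
| $m=O(n)$, arbitrary degrees | $n^{3/4}$ | between $n^{2/5}$ and $n^{5/12}$ |

Thus the speedup is polynomial in each case, and it falls short of quadratic unless the graph is dense. Theorems 1 and 2 match in all three parameters whenever $\Delta\le m^{3/5}n^{-1/5}$. For larger $\Delta$ they differ by at most $(n^2/m)^{1/60}n^{o(1)}$, and we do not close this gap.

**Organization of the paper.** Notation follows below, and Section 2 discusses earlier work. Section 3 proves the upper bounds and Section 4 the lower bounds. The appendix states the standard tools we use and proves three auxiliary lemmas.

### 1.1 Preliminaries and notation

The graph has nodes $1,\dots,n$, no parallel arcs and no dangling nodes. Self-loops are allowed. We write $in(u)$ and $out(u)$ for the degrees of $u$, $\mathbf A$ for the row-stochastic adjacency matrix, and $\mathbf e_v$ for the indicator column vector of $v$. For a probability row vector $\mathbf f$, let
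$$P_{\mathbf f}(v)=\sum_{\tau\ge0}c_\tau\,\mathbf f\mathbf A^\tau\mathbf e_v .$$
PageRank has $c_\tau=(1-\alpha)\alpha^\tau$ and heat kernel has $c_\tau=e^{-\alpha}\alpha^\tau/\tau!$, where $\alpha$ is a constant. Both satisfy $c_{j+k}\le c_jc_k/c_0$. The uniform $\mathbf f$ gives $P(v)\ge c_0/n$, and the point mass on $s$ gives $P_s(v)$.

As in [11], a query returns the indegree, the outdegree, the $i$-th parent or the $i$-th child of a node. Here queries may be made in superposition. The time bounds also assume a random-access memory that can be read and written in superposition.

The notation $\tilde O$ hides factors polynomial in $1/\epsilon$ and $\log(n/\delta)$. "With high probability" means with failure probability $(\epsilon\delta/n)^{C}$, for a constant $C$ as large as needed. Logarithms are in base 2.

## 2 Related work

The classical algorithms combine random walks with a backward exploration from the target [4, 11, 19, 20, 26]. We keep that decomposition of $P(v)$, and we use the indegree inequalities of [11, 26]. Randomized backward exploration appears in [7, 24, 25]. Our hard graphs hide arcs among decoy parents, as in [11, 26]. They also hide a two-component structure behind random node signs, in the manner of Chiplunkar et al. [13].

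Garnerone, Zanardi and Lidar [14] proposed an adiabatic preparation of a state encoding the PageRank vector, with numerical evidence for its running time. Paparo and Martin-Delgado [22] defined a different ranking through quantum walks. Neither work gives worst-case bounds for our problem.

The exponent $1/3$ is familiar from collision finding [1, 10]. Ambainis, Childs and Liu [3] achieved it for testing expansion and bipartiteness of bounded-degree undirected graphs, and Kayal, Sen and Szabó [18] recently proved near-optimal lower bounds for those problems. These are the closest quantum results that we know. They do not involve the asymmetry between cheap forward steps and expensive backward steps that determines our dependence on $\Delta$ and $m$.

Our algorithm borrows the search over batches of Buhrman et al. [12] and combines it with variable-time and multiscale estimation [2, 16, 21]. Our lower bound joins the hybrid argument [6] to Zhandry's recording method [27], which was developed for general product distributions in [17]. Gilani et al. [15] apply recording to random edge lists, and they too compare the record with the input distribution. In our setting the algorithm can also follow arcs backwards, and it makes enough queries to find many collisions.

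## 3 Upper bounds

Let $h_j=c_j\mathbf A^j\mathbf e_v$, so that $h_j(u)$ is the contribution of the $j$-step walks from $u$ to $v$. The cost depends on
$$N_v=\sum_{j\ge0}\|h_j\|_1=nP(v),\qquad M_v=\sum_{j\ge0}\sum_w h_j(w)\,(1+in(w)).$$

**Proposition 4.** *Let $\mathbf f$ be uniform or a point mass. Given $p\in[n^{-O(1)},1]$ with $P_{\mathbf f}(v)\le p$, one can estimate $P_{\mathbf f}(v)$ within $\epsilon p$, with high probability, in expected time $\tilde O((N_vM_v)^{1/6}p^{-1/3})$.*

The argument has five steps.

*1. Random walk sampling.* Amplitude estimation over random walks evaluates averages of any function that is stored in memory.

*2. Finding the heavy ancestors.* We find the ancestors that contribute more than a threshold $\rho$. A Grover search for a random sample of arcs replaces the scan of their parent lists.

*3. The estimator.* The score splits into an explicit sum and a sum over the frontier, which consists of the arcs from light nodes to heavy ones.

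*4. Batching the frontier.* Listing the frontier would only give the bound $(n\Delta)^{1/3}$. A single random sample of it is not enough either, because one light arc leaving a node of large score may carry most of $P(v)$. We split the frontier into batches and process them in superposition.

*5. Indegree inequalities.* We choose $\rho$ and bound $M_v$.

### 3.1 Random walk sampling

Choose $L=\tilde O(1)$ with $\sum_{\tau>L}c_\tau\le\epsilon p/2$. For $0\le j\le L$, define
$$\Phi_j(y)=\sum_{k=0}^{L-j}\frac{c_{j+k}}{c_j}\,\mathbf f\mathbf A^ky=Z_j\,\mathbb E_{u\sim\mu_j}[y(u)].$$
Here $Z_j=\sum_{k\le L-j}c_{j+k}/c_j\in[1,1/c_0]$, and $\mu_j$ is sampled by a walk of at most $L$ steps. Note that $\Phi_j(h_j)\le p$, and that $\Phi_0(h_0)$ is within $\epsilon p/2$ of $P_{\mathbf f}(v)$. Amplitude estimation of $\Phi_0(h_0)$ solves the problem in time $\tilde O(p^{-1/2})$. We call this the *direct method*.

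### 3.2 Finding the heavy ancestors

Fix a threshold $\rho\in[c_0p/2,1]$ and an accuracy $\xi\le1/10$ with $1/\xi=\tilde O(1)$. Let $\Lambda=\tilde O(1)$ be as in Appendix A.1.

We build explicit vectors $b_0,\dots,b_L$ with supports $B_0,\dots,B_L$, starting from $b_0=h_0$. Given $b_{j-1}$, let $E_j$ be the set of arcs entering $B_{j-1}$. After reading the indegrees of $B_{j-1}$, we can access these arcs by index. Give $e=(u,w)\in E_j$ the weight
$$\omega_e=\frac{c_j}{c_{j-1}}\cdot\frac{b_{j-1}(w)}{out(u)} .$$
Let $r_j(u)$ be the total weight of the arcs leaving $u$, so that $r_j=(c_j/c_{j-1})\mathbf Ab_{j-1}$.

Using a hash function, mark $e$ with probability $\min(1,\Lambda\omega_e/\rho)$. List the marked arcs by quantum search. Let $\hat r_j(u)$ be the sum of $\max(\omega_e,\rho/\Lambda)$ over the marked arcs leaving $u$. Set $B_j=\{u:\hat r_j(u)\ge\rho\}$, and let $b_j=\hat r_j/(1+3\xi)$ on $B_j$.

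**Lemma 5.** *With high probability, the following hold for $1\le j\le L$.*

1. *We have $b_j\le r_j\le h_j$. On $B_j$ we have $b_j\ge(1-6\xi)r_j$ and $b_j\ge\rho/2$. Outside $B_j$ we have $r_j\le2\rho$.*
2. *We have $|E_j|=O(M_v/\rho)$, and the algorithm knows a number $K_j=O(N_v/\rho)$ with $K_j\ge1+\|r_j\|_1/\rho$.*
3. *The construction takes time $\tilde O(\sqrt{N_vM_v}/\rho)$.*

*Proof.* The estimate $\hat r_j(u)$ is unbiased, and its random terms are at most $\rho/\Lambda$. By Appendix A.1, $|\hat r_j(u)-r_j(u)|\le\xi(r_j(u)+\rho)$ for every $u$. The same bound holds between $\|\hat r_j\|_1$ and $\|r_j\|_1$.

Hence $r_j\le 2\rho$ outside $B_j$, while on $B_j$ we have $r_j\ge\rho/2$ and $|\hat r_j-r_j|\le3\xi r_j$. Part 1 follows by induction on $j$.

Every $w\in B_{j-1}$ has $h_{j-1}(w)=\Omega(\rho)$. Therefore $|B_{j-1}|=O(N_v/\rho)$ and $|E_j|=O(M_v/\rho)$. We may take $K_j=2+2\|\hat r_j\|_1/\rho$. At most $\Lambda K_j$ arcs are marked, so listing them takes time $\tilde O(\sqrt{|E_j|K_j})$. ∎

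### 3.3 The estimator

The *frontier* at step $j$ consists of the arcs of $E_j$ whose tail is outside $B_j$. Its contribution is
$$R_j=\Phi_j(r_j\mathbf 1_{\overline{B_j}})=Z_j\sum_{e=(u,w)\in E_j,\ u\notin B_j}\mu_j(u)\,\omega_e\ \le\ p .$$
By definition, $\Phi_j(b_j)=\mathbf fb_j+\Phi_{j+1}(r_{j+1})$, where the last term is absent for $j=L$. By Lemma 5, $0\le\Phi_j(r_j)-\Phi_j(b_j)-R_j\le6\xi p$. Telescoping gives
$$\Big|P_{\mathbf f}(v)-\sum_{j=0}^L\mathbf fb_j-\sum_{j=1}^LR_j\Big|\le\frac{\epsilon p}2+6L\xi p. \tag{1}$$
The first sum is explicit. It remains to estimate each $R_j$.

### 3.4 Batching the frontier

We use the following lemma, proved in Appendix A.2.

**Lemma 6.** *Let $a_1,\dots,a_k\in[0,1]$ have sum at most a known $A$. Suppose that after loading an index $i$, which takes time $T$ and succeeds with high probability, one can sample a $[0,1]$-valued variable of mean $a_i$ in time $\tilde O(1)$. Then $\sum_i a_i$ can be estimated within $\xi A$, with high probability, in time $\tilde O(\sqrt k\,T+\sqrt{k/A})$.*

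Frontier weights lie between $\Omega(\rho/(nL))$ and $2\rho$. Split them into $\tilde O(1)$ classes $(\omega/2,\omega]$, where $2\rho/\omega$ is a power of two. Fix $j$ with $E_j\ne\emptyset$ and one class, and call the frontier arcs of that class *relevant*. Relevance can be tested with two queries.

Let $k=\min(|E_j|,2\rho/\omega)$. Arrange the indices of $E_j$ in rows of length $k$, padding the last row. Shift each row cyclically by a hashed random amount. The $k$ columns are the *batches*.

With high probability, every batch contains $O(K_j+\Lambda)$ relevant arcs, and at most $\Lambda$ of them share a tail. This is trivial if $k=|E_j|$. Otherwise, there are at most $2\|r_j\|_1/\omega\le kK_j$ relevant arcs, and at most $4\rho/\omega=2k$ of them have a given tail. A batch takes one random entry from each row, so the two counts have means at most $K_j$ and $2$. Appendix A.1 now applies.

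To load batch $i$, list its relevant arcs by quantum search, in time $T=\tilde O(\sqrt{K_j|E_j|/k})$. Store the function
$$y_i(u)=\frac1{\Lambda\omega}\sum_{e\text{ relevant, in batch }i,\text{ with tail }u}\omega_e\ \in[0,1],$$
and let $a_i=\mathbb E_{u\sim\mu_j}[y_i(u)]$. The class contributes exactly $Z_j\Lambda\omega\sum_ia_i$ to $R_j$, so we can take $A=p/(Z_j\Lambda\omega)$. Lemma 6 estimates this contribution within $\xi p$ in time
$$\tilde O\Big(\sqrt{K_j|E_j|}+\sqrt{k\omega/p}\Big)=\tilde O\Big(\frac{\sqrt{N_vM_v}}\rho+\sqrt{\frac\rho p}\Big). \tag{2}$$
There are $\tilde O(1)$ steps and classes. By (1), a suitable $\xi$ makes the total error at most $\epsilon p$.

The two terms of (2) balance at $\rho^*=(N_vM_vp)^{1/3}\ge c_0p$, where they equal $(N_vM_v)^{1/6}p^{-1/3}$. If $\rho^*>1$, the direct method already meets this bound. We therefore interleave the direct method with one run for each power of two $\rho\in[c_0p/2,1]$, and return the first answer. The direct method also caps the running time when a high-probability event fails. This proves Proposition 4.

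### 3.5 Indegree inequalities

The next lemma is essentially contained in [11, 20, 26]. Appendix A.3 gives a proof.

**Lemma 7.** *We have $M_v=\tilde O(N_v\min(\Delta,\sqrt m))$. For a uniformly random $v$, $\mathbb E N_v=1$ and $\mathbb E M_v=1+d$.*

Start with $p=1$, and use Proposition 4 to obtain an estimate with error at most $\epsilon p/8$. Return it if it is at least $p/4$, or if $p\le\theta$. Otherwise $P_{\mathbf f}(v)\le p/2$, so halve $p$ and repeat. The answer has error at most $\epsilon\max(P_{\mathbf f}(v),\theta)$, and $p\ge\max(P_{\mathbf f}(v),\theta/2)$ throughout.

For $P(v)$, take $\theta=c_0/n$. Since $p\ge N_v/n$, the cost is $\tilde O(n^{1/3}(M_v/N_v)^{1/6})$, and Theorem 1 follows. As $N_v\ge c_0$, Jensen's inequality bounds the average cost by $\tilde O(n^{1/3}d^{1/6})$. For $P_s(v)$, use $\mathbb E(N_vM_v)^{1/6}\le(\mathbb EN_v\,\mathbb EM_v)^{1/6}$. This proves the upper bounds of Theorem 3.

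### 3.6 Remarks

The algorithm needs to know $n$, but not $m$ or $\Delta$. Its cost is governed by $M_v/N_v$. This ratio is one plus the expected indegree of the node where the walk starts, conditioned on the walk ending at $v$. Hubs therefore matter only to the extent that they contribute to the target.

## 4 Lower bounds

The hard graph consists of two copies of a random layered graph, with node names that conceal which copy a node belongs to. A large amount of score flows into one copy, and the target lies in the other. We then divert one source to the target's copy, which raises the target's score considerably.

To notice the change, an algorithm must connect that source to another source or to the target. We show that it learns few ancestors of the target, and that with so few ancestors it is unlikely to make such a connection. Throughout this section, $X\lesssim Y$ means $X\le n^{o(1)}Y$.

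### 4.1 The hard graphs

**Parameters.** Set
$$D=\big\lfloor\min(\Delta^{1/3},2^{\sqrt{\log n}})\big\rfloor,\quad r=\lceil\log_Dn\rceil,\quad\beta=40^r,\quad c_*=\min_{\tau\le2r}c_\tau,\quad n_0=\Big\lfloor\frac{c_*n}{3^r\beta D^5}\Big\rfloor.$$
The assumptions on $\Delta$ give $D\ge\log n-1$, $r\le D$, and $D,\beta,1/c_*\lesssim1$. In particular $n_0\gtrsim n$. Let
$$\sigma=\min(\Delta,n_0),\qquad K=(n_0/\sigma)^{1/3},\qquad Q=K\sqrt\sigma\gtrsim n^{1/3}\Delta^{1/6}.$$
Let $F$ be the largest power of $D$ not exceeding $K\sigma$. Let $\ell\ge1$ be least with $FD^\ell\ge n_0$, so that $FD^\ell\le Dn_0$ and $\ell\le r$. Finally, let $W$ be any integer with $\max(K^3,K\sigma)\le W\le n_0$, and put $\mu=FD^\ell/W\ge1$. We will use the relations
$$Q\le K\sigma\lesssim F\le K\sigma\le W,\qquad D^\ell\lesssim K^2,\qquad W\ge KQ,\qquad \mu W\ge KQ^2. \tag{3}$$

**Links.** Take layers $V_0,\dots,V_\ell$. Layer $V_0$ consists of $F$ *sources*, and each other layer is a copy of $\mathbb Z_W$. A *link* is a triple $a=(u,w,i)$ with tail $u\in V_{j-1}$, head $w\in V_j$ and $i\in[\sigma]$. Each link is present independently with probability $q=D/(W\sigma)$. We write $x_a$ for its indicator and $x$ for the set of present links.

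A *row* is the set of links with a given tail. A *column* is the set of links with a given pair $(w,i)$. Rows and columns are both called *lines*. The links of a line share one endpoint, and we call their other endpoint the *far end*.

**Base graph.** Each layer $V_j$ with $j\ge1$ has its own set of $W$ *decoys*, indexed by $\mathbb Z_W$. The decoy of column $(w,i)$ is $w+i$. Each layer node $u$ has an arc to a private sink $\bar u$, which has a self-loop. A present link is *active* if both of the following hold:

- it is the only present link in its column;
- its row has at most $2D$ present links, and these have distinct heads and distinct decoys.

If column $(w,i)$ has an active link with tail $u$, then $u$ is the $i$-th parent of $w$, and the $i$-th child of the decoy is $\bar u$. Otherwise the decoy is the $i$-th parent of $w$, and $w$ is its $i$-th child.

**Signs.** Give each source the sign $g_u=1$, and every other layer node an independent uniform sign $g_w=\pm1$. Replace each node $z$ of the base graph by $(z,+1)$ and $(z,-1)$. An arc $u\to w$ coming from an active link becomes the two arcs $(u,e)\to(w,eg_ug_w)$. Any other arc $z\to z'$ becomes the two arcs $(z,e)\to(z',e)$. Along a path through the layers, the product $eg_w$ at $(w,e)$ stays constant.

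Add a complete $D$-ary out-tree with root $s$, whose leaves are the nodes $(u,+1)$ for $u\in V_0$. Add a complete $D$-ary in-tree with root $s$ and between $n/(4D)$ and $n/4$ leaves. Pad to $n$ nodes with isolated self-loops. The resulting graph $G$ has no parallel arcs, degrees at most $\Delta$, and at most $n+O(rW\sigma)$ arcs.

For $b\in V_\ell$, the target is $v=(b,-g_b)$. It is unreachable from $s$ in $G$. For a source $u$, let $G^u$ be the graph obtained by setting $g_u=-1$. If an active path joins $u$ to $b$, then in $G^u$ a walk from $s$ follows it to $v$ with probability at least $F^{-1}(3D)^{-\ell}$. In that case
$$P_s(v),\ P(v)\ \ge\ \frac{c_*}{4D}\cdot\frac{3^{-r}}{Dn_0}\ \ge\ \frac{\beta D^3}{4n}\qquad\text{in }G^u. \tag{4}$$

**Line queries.** A *line query* returns all present links of a line, each with the product of the signs of its endpoints. Any graph query is determined by one column and one row, or by one row and at most $2D$ columns. It can therefore be simulated coherently by $O(D)$ line queries. The core of the proof is the following statement.

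**Proposition 8.** *Fix $b$ and $g_b$. Let $\psi$ and $\psi^u$ be the final states, on $G$ and $G^u$, of an algorithm that makes $T$ line queries, where $1\le T\le Q$. Then*
$$\frac1\mu\sum_{u\in V_0}\mathbb E_{x,g}\Big[\mathbf 1(u\text{ reaches }b\text{ in }x)\,\|\psi^u-\psi\|^2\Big]\lesssim\frac TQ .$$

### 4.2 Records

Call the sources and $b$ *pinned*, and call the other layer nodes *free*. We defer all measurements, and view the state of the algorithm as a function of $(x,g)$ whose values are unit vectors. From now on, norms are $L^2$ norms over $(x,g)$.

Let $\chi_a=(x_a-q)/\sqrt{q(1-q)}$. Expand the state in the orthonormal basis $\prod_{a\in S}\chi_a\prod_{w\in C}g_w$, where $S$ is a set of links and $C$ is a set of free nodes. We call $R=(S,C)$ a *record* and write $|R|=1+|S|+|C|$.

The squared norms of the coefficients form a probability distribution on records. Initially the record is empty. Gates other than queries commute with every operator that acts on records alone.

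Up to Hadamard gates, a query is $e^{iH}$. On each basis state of the algorithm, $H$ is multiplication by
$$\sum_{a=(u,w,i)\in\mathcal L}x_a(\vartheta_a+\vartheta'_a\,g_ug_w)$$
for some line $\mathcal L$ and bounded real coefficients. We run each query for one unit of continuous time, and write $\psi_t$ for the state at time $t\in[0,T]$. The expectation of an observable $Y$ on records changes at rate at most $\|[Y,H]\psi_t\|$.

Let $\mathsf n_a$ project on the records with $a\in S$, and let $\mathsf t_a$ toggle the membership of $a$ in $S$. Multiplication by $x_a$ is the operator
$$x_a=(1-2q)\,\mathsf n_a+\sqrt{q(1-q)}\,\mathsf t_a+q. \tag{5}$$
Multiplication by a free sign $g_w$ toggles the membership of $w$ in $C$. Write $H=H_1+H_2+H_3$ according to the three terms of (5).

**Records have small degrees.** For any set $U$ of links, Parseval's identity and the fact that $\psi_t$ takes unit values give
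$$\Pr[U\subseteq S]=\Big\|\mathbb E_{x_U}\Big[\psi_t\prod_{a\in U}\chi_a\Big]\Big\|^2\le(\mathbb E|\chi_a|)^{2|U|}\le(4q)^{|U|}.$$
Call a set of links *tame* if its indegrees and outdegrees are at most $30D$, and *wild* otherwise. By a union bound, some degree of $S$ exceeds $29D$ with probability at most $2n(4e/29)^{29D}=O(n^{-40})$. The same holds for $x$.

The operators that we apply to $\psi_t$ have norm $O(n^3)$ and add at most one link. So wild sets contribute $O(n^{-30})$ to the sums of squared norms below, and we omit these terms.

The following form of the Cauchy–Schwarz inequality is proved in Appendix A.4.

**Lemma 9.** *Let $(E_u)$ be operators that preserve the algorithm's basis state. For each such state, suppose their entries vanish except between records $R\prec R'$, for some relation $\prec$. Suppose both entries between $R$ and $R'$ are at most $e_u(R,R')$ in absolute value. Put*
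$$\mathrm{up}(R)=\sum_u\sum_{R'\succ R}e_u(R,R')^2,\qquad \mathrm{dn}(R')=|\{R:R\prec R'\}|.$$
*If $f\ge0$ and $\mathrm{up}(R)\,\mathrm{dn}(R')\le\min(f(R),f(R'))$ whenever $R\prec R'$, then $\sum_u\|E_u\psi_t\|^2\le4\,\mathbb Ef$.*

For transitions of $H_2$, we let $R'$ be the record with the additional link. Then $\mathrm{dn}(R')\le60D$ on tame records. Our bounds on $\mathrm{up}$ never decrease by more than a constant factor from $R$ to $R'$. For $H_2$, the lemma therefore bounds $\sum_u\|E_u\psi_t\|^2$ by $O(D)$ times the expectation of our bound on $\mathrm{up}$.

### 4.3 Few ancestors are recorded

For a tame set $S$ and a layer node $w$, summing over all paths $\gamma$ of links from $w$ to $b$ gives
$$\sum_\gamma\prod_{a\in\gamma}\big(\mathbf 1(a\in S)+q\big)\le|\{\gamma:\gamma\subseteq S\}|+\frac{\beta D^\ell}W. \tag{6}$$
To see this, expand the product and group the terms by the last position that carries a factor $q$. Each earlier step, summed forwards from $w$, contributes at most $31D$. Each later step, summed backwards from $b$, contributes at most $30D$. The step itself has both endpoints fixed, so it contributes $q\sigma=D/W$. These terms total at most $\ell(31D)^\ell/W$.

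Let $\Pi_w$ be multiplication by the indicator that $w$ reaches $b$ in $x$. Let $\hat\Pi_w$ project on the records in which $w$ reaches $b$ in $S$. Both act only on the links beyond the layer of $w$.

**Lemma 10.** *For every vector $\phi$,*
$$\|\Pi_w\phi\|^2\lesssim\|\hat\Pi_w\phi\|^2+\frac{K^2}W\|\phi\|^2+\|\phi_{\rm wild}\|^2,$$
*where $\phi_{\rm wild}$ is the component on which $S$ is wild beyond the layer of $w$. The same holds with $\Pi_w$ and $\hat\Pi_w$ exchanged and $x$ in place of $S$.*

*Proof.* In the basis $(1,\chi_a)$, the operator $x_a$ projects on $(\sqrt q,\sqrt{1-q})$, and $\mathsf n_a$ projects on $(0,1)$. Hence $x_a\preceq2(\mathsf n_a+q)$, and symmetrically $\mathsf n_a\preceq2(x_a+q)$. Taking tensor products,
$$\Pi_w\preceq\sum_\gamma\prod_{a\in\gamma}x_a\preceq2^\ell\sum_\gamma\prod_{a\in\gamma}(\mathsf n_a+q).$$
Apply this and (6) to the component of $\phi$ on which $S$ is tame and has no path from $w$ to $b$. On the rest of $\phi$, use $\|\Pi_w\|\le1$. The second claim is symmetric. ∎

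Let $A(S)$ be the number of nodes that reach $b$ in $S$, including $b$.

**Lemma 11.** *At all times, $\mathbb E|R|\lesssim T$ and $\mathbb EA(S)\lesssim K$.*

*Proof.* Every term of $H$ changes $|R|$ by at most 3. On tame records $H_1$ has $O(D)$ nonzero terms, and the coefficients of $H_3$ have total absolute value $O(D)$. For the commutator with $H_2$ we have $\mathrm{up}=O(D)$. So $\mathbb E|R|$ grows at rate $O(D)$, which proves the first bound.

Let $\bar A=\sup_t\mathbb EA(S)$. Call a node *hit* if a link of $S$ enters it, and *doubly hit* if at least two do. If $S$ is tame, the number of ancestors of $b$ in $V_{j-1}$ exceeds the number in $V_j$ by at most $30D$ per doubly hit ancestor in $V_j$. It therefore suffices to count the doubly hit ancestors in each layer. Fix $j$ and define
$$Y=\sum_{w\in V_j}\mathbf 1(w\text{ doubly hit})\,\Pi_w,\qquad Z=\sum_{w\in V_j}\mathbf 1(w\text{ hit})\,\Pi_w .$$
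In each term the two factors act on disjoint sets of links. Apply Lemma 10 to the components of $\psi_t$ on which $w$ is hit, or doubly hit, and sum over $w$. Since $TK^2/W\le K$, we get
$$\mathbb EZ\lesssim\bar A+K,\qquad \mathbb E\big|\{w\in V_j\text{ doubly hit and reaching }b\text{ in }S\}\big|\lesssim\mathbb EY+K .$$

To bound $\mathbb EY$, use the record basis for the links entering $V_j$, and the standard basis for all other links and all signs. In this basis $Y$ and $Z$ are diagonal. The only off-diagonal terms of $H$ toggle a link entering $V_j$, with amplitude $O(\sqrt q)$.

Adding such a link changes $Y$ by at most 1, and only if its head is counted by $Z$. For the operator $[Y,H]$, this gives $\mathrm{up}=O(DZ/W)$ for a row and $\mathrm{up}=O(D/\sigma)$ for a column. Lemma 9 applies equally in this basis. As $\mathbb EY=0$ initially,
$$\mathbb EY\lesssim Q\sqrt{\frac{\bar A+K}W+\frac1\sigma}\le\sqrt{K(\bar A+K)}+K .$$
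Summing over the layers gives $\bar A\lesssim K+\sqrt{K\bar A}$, and hence $\bar A\lesssim K$. ∎

### 4.4 Flipping a source

Call a source $u$ *isolated* in $S$ if its connected component in $S$, ignoring directions, contains no other pinned node. For an isolated source, flipping its sign can be undone by flipping all the free signs in its component. Accordingly, define the diagonal operator
$$\Gamma_u(S,C)=\begin{cases}(-1)^{|C\,\cap\,\text{component of }u|}&\text{if }u\text{ is isolated in }S,\\0&\text{otherwise.}\end{cases}$$
Let $H^u$ be $H$ with $g_u=-1$. For a family of vectors $(\phi_u)_{u\in V_0}$, define the seminorm $\|(\phi_u)\|_*^2=\mu^{-1}\sum_u\|\Pi_u\phi_u\|^2$. By Lemma 10 and (3), apart from wild terms,
$$\|(\phi_u)\|_*^2\lesssim\frac1F\sum_u\|\phi_u\|^2+\frac1\mu\sum_u\|\hat\Pi_u\phi_u\|^2. \tag{7}$$

**Lemma 12.** *Let $E_u=H^u\Gamma_u-\Gamma_uH$. At all times, $\|(E_u\psi_t)\|_*\lesssim1/Q$. The same holds for $E_u=[H,|\Gamma_u|]$.*

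*Proof.* Consider a transition involving a link $a$, and let $S$ be the smaller of its two link sets. It contributes to $E_u$ only if $u$ is isolated in $S$ and the component of $u$ contains an endpoint of $a$. So it contributes for at most two sources. We treat the three parts of $H$ in turn.

*The part $H_1$.* Here $a\in S$, so both endpoints lie in the component of $u$. The term without signs is diagonal. For the term with signs there are two cases:

- If both endpoints are free, it toggles both, and $\Gamma_u$ is unchanged.
- If the tail is $u$, it toggles only the head. Then $\Gamma_u$ changes sign, and so does the coefficient when $H$ is replaced by $H^u$.

Thus $H_1$ contributes nothing.

*The part $H_2$.* Call a node *touched* in $(S,C)$ if it is pinned, belongs to $C$, or is an endpoint of a link of $S$. Suppose the far end of the new link is untouched. Adding the link then attaches a single free node outside $C$ to a component. This changes neither isolation nor parity, and the argument for $H_1$ shows that both entries of $E_u$ vanish.

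So only links with a touched far end count. A row has $O(\sigma|R|)$ such links and a column has $O(F+|R|)$. Each entry is $O(\sqrt q)$. By Lemmas 9 and 11 and by (3), the first term of (7) is
$$\lesssim\frac1F\Big(\frac QW+\frac F{W\sigma}\Big)\lesssim\frac1{W\sqrt\sigma}\le\frac1{Q^2}. \tag{8}$$

An entry of $\hat\Pi_uE_u$ is nonzero only if the new link completes a path from the isolated source $u$ to $b$. Its head must already reach $b$ in $S$, and its tail must be touched. A row has at most $\sigma A(S)$ such links and a column has $O(F+|R|)$. The second term of (7) is therefore
$$\lesssim\frac1\mu\Big(\frac KW+\frac F{W\sigma}\Big)\le\frac{2K}{\mu W}\le\frac2{Q^2}.$$

*The part $H_3$.* These transitions preserve $S$. Since an isolated source does not reach $b$ in $S$, the second term of (7) vanishes. Only the terms with signs contribute to the first.

Merge the terms that have the same free far end $z$. Their total coefficient is $O(D/W)$. Orient each such transition towards the record with $z\in C$. Then $\mathrm{up}=O(D^2/W)$ and $\mathrm{dn}(R')\le|R'|$, so Lemma 9 gives a total squared norm $\lesssim Q/W$.

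The terms with a pinned far end have coefficients of total absolute value $O(D/W+qF)$. By the triangle inequality, their total squared norm is $\lesssim1/W+F/(W\sigma)$. Both contributions obey (8).

Finally, $|\Gamma_u|$ depends only on $S$, so it commutes with $H_1$ and $H_3$. The estimates for $H_2$ apply to $[H,|\Gamma_u|]$ unchanged. ∎

*Proof of Proposition 8.* Let $\phi_u=\psi_t^u-\Gamma_u\psi_t$, which is zero initially. During a query,
$$\tfrac{d}{dt}\phi_u=iH^u\phi_u+i(H^u\Gamma_u-\Gamma_uH)\psi_t .$$
The evolution under $H^u$ and the other gates commute with $\Pi_u$, so they preserve the seminorm. Lemma 12 thus gives $\|(\psi^u-\Gamma_u\psi)\|_*\lesssim T/Q$. In the same way, $\|(\psi-|\Gamma_u|\psi)\|_*\lesssim T/Q$.

The operators $\Gamma_u$ and $|\Gamma_u|$ differ only when $u$ is isolated a nd is the tail of a link of $S$. By (7),
$$\|(\Gamma_u\psi-|\Gamma_u|\psi)\|_*^2\lesssim\mathbb E|S|/F\lesssim T/Q .$$
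The triangle inequality completes the proof. ∎

### 4.5 Proofs of the lower bounds

Take a correct algorithm for either estimation problem, and stop it after $T_0$ graph queries. Say that it answers *large* if it times out or outputs at least $\beta D^2/n$.

Choose $x$, $g$ and a uniform $b\in V_\ell$ independently. In $G$, only $O(rW)$ nodes can reach any of the $W$ possible targets, so their scores sum to $O(rW/n)$. By Markov's inequality, $P(v)=O(\beta D/n)$ except with probability $1/(64\beta)$. Also, $P_s(v)=0$ always.

Suppose the algorithm's expected cost, averaged over all $n$ targets, is at most $\bar T$ on every admissible graph. This holds in particular if its worst-case cost is $\bar T$. Set $T_0=\lceil640\beta n\bar T/W\rceil$ for Theorem 3. For Theorem 2, where $\bar T$ is the worst-case cost, set $T_0=\lceil10\bar T\rceil$. Except with probability $1/(64\beta)$ over the instance, the algorithm times out on $G$ with probability at most $1/10$. Call an instance *good* if neither exception occurs.

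Suppose the instance is good and has an active path from $u$ to $b$. On $G$, the answer is large with probability at most $1/3+1/10$. On $G^u$, by (4), it is large with probability at least $2/3$. The two final states are therefore at distance at least $1/5$.

It remains to count such sources. Let $X_u$ be the number of paths from $u$ to $b$ in $x$, and let $X=\sum_uX_u$, so that $\mathbb EX=\mu$. Condition on one path being present, and apply (6) with that path as $S$. This gives
$$\mathbb EX^2\le\mu(1+\beta\mu)\le2\beta\mu^2,\qquad\sum_u\mathbb EX_u^2\le\mu\Big(1+\frac{\beta D^\ell}W\Big)\lesssim\mu .$$
By Cauchy–Schwarz, the instances that are not good contribute at most $\mu/4$ to $\mathbb EX$. A present path fails to be active with probability
$$O\big(\ell\,(D/\sigma+e^{-D/3}+D^2/W)\big)=o(1).$$
So active paths in good instances contribute at least $\mu/2$ to $\mathbb EX$. Applying Cauchy–Schwarz once more,
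$$\sum_u\Pr[\text{the instance is good and has an active path from }u\text{ to }b]\ \ge\ \frac{(\mu/2)^2}{\sum_u\mathbb EX_u^2}\ \gtrsim\ \mu .$$

The stopped algorithm makes $T=O(DT_0)$ line queries. Either $T>Q$, or Proposition 8, averaged over $b$ and $g_b$, gives $T\gtrsim Q$. In both cases
$$T_0\gtrsim n^{1/3}\Delta^{1/6}.$$

*Proof of Theorem 2.* First decrease $\Delta$ to $\lfloor m^{3/5}n^{-1/5}\rfloor$ if it is larger, which preserves the assumptions. Take $W=\lceil\max(K^3,K\sigma)\rceil$. Then
$$rW\sigma=O\big(r(n_0+n_0^{1/3}\sigma^{5/3})\big)=O\big(r(n_0/n)^{1/3}m\big)=o(m).$$
So the graphs have at most $m$ arcs, and $\bar T\gtrsim n^{1/3}\Delta^{1/6}$ is the claimed bound. ∎

*Proof of the lower bounds in Theorem 3.* Take $\Delta=\lceil\max(d,2^{3\sqrt{\log n}})\rceil$ and $W=n_0$. Then $\sigma=O(dD^3)$, so the number of arcs is at most $n+O(m/D)\le m$. Since $n/W\lesssim1$, we obtain $\bar T\gtrsim n^{1/3}d^{1/6}=(nm)^{1/6}$. ∎

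## A Technical details

### A.1 Quantum primitives and probability bounds

*Quantum search* [8]. Suppose $k$ out of $E$ indexed items are marked. All of them can be listed, with high probability, using $\tilde O(\sqrt{E(k+1)})$ tests and operations. The value of $k$ need not be known. Given an upper bound on $k$, the procedure can be run for a fixed time.

*Amplitude estimation* [9]. Suppose a quantum algorithm has output in $[0,1]$ with mean $a$. With $\tilde O(1+1/\eta)$ uses of the algorithm and its inverse, one obtains, with high probability, an estimate $\hat a$ satisfying $|\sqrt{\hat a}-\sqrt a|\le\eta$. Measurements inside the algorithm are deferred.

*Limited independence* [5]. Let $X$ be a sum of $t$-wise independent variables in $[0,1]$, where $t\ge4$ is even. Then
$$\Pr[|X-\mathbb EX|\ge z]\le8\big((t\,\mathbb EX+t^2)/z^2\big)^{t/2}.$$
We take $t=\Theta(\log(n/\epsilon\delta))$ and $\Lambda=4t/\xi^2$. With high probability, this gives $|X-\mathbb EX|\le\xi(\mathbb EX+\Lambda)$. Each hash function in Section 3 is drawn afresh from a $t$-wise independent family, and can be evaluated in time $\tilde O(1)$.

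### A.2 Proof of Lemma 6

Let $s_0=0$, and let $s_l=2^{l-1}A/k$ for $1\le l\le l^*=1+\lceil\log k\rceil$. Define $\varphi_l(a)=\min(a,s_l)-\min(a,s_{l-1})$. Since $s_{l^*}\ge A$, we have $a_i=\sum_l\varphi_l(a_i)$. Put $\zeta=\xi/(12l^*)$.

For each $l$, consider the following procedure. Pick $i$ uniformly and load it. Obtain $\hat a$ with $|\sqrt{\hat a}-\sqrt{a_i}|\le\zeta\sqrt{s_l}$, and output $\varphi_l(\hat a)/s_l$. This takes time $\tilde O(T+s_l^{-1/2})$.

The function $z\mapsto\varphi_l(z^2)$ is $2\sqrt{s_l}$-Lipschitz, so $|\varphi_l(\hat a)-\varphi_l(a_i)|\le2\zeta s_l$. For $l\ge2$, both values vanish unless $a_i\ge s_l/4$, which holds for at most $4A/s_l$ indices. For $l=1$, there are only $k=A/s_1$ indices in total. Allowing for the failure probabilities, the mean output $o_l$ therefore satisfies
$$\Big|ks_lo_l-\sum_i\varphi_l(a_i)\Big|\le9\zeta A .$$
In particular, $o_l\le2A/(ks_l)$.

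Apply amplitude estimation to this procedure with $\eta=\zeta\sqrt{A/(ks_l)}$. It determines $ks_lo_l$ within $3\zeta A$, using $\tilde O(\sqrt{ks_l/A})$ calls. Since $s_l\le2A$, the time is $\tilde O(\sqrt k\,T+\sqrt{k/A})$. Summing over $l$, the total error is at most $12\zeta l^*A=\xi A$. ∎

### A.3 Proof of Lemma 7

Let $y=\mathbf A^j\mathbf e_v$. We bound $\sum_wy(w)\,in(w)$ in three ways. First, it is at most $\|y\|_1$ times the maximum indegree. Second, it equals $\sum_uout(u)(\mathbf Ay)(u)$, so it is at most $\|\mathbf Ay\|_1$ times the maximum outdegree. Third, Cauchy–Schwarz gives $in(w)^2\le m\sum_{u\to w}1/out(u)$, and hence
$$\sum_wy(w)\,in(w)\le\Big(\|y\|_1\sum_wy(w)\,in(w)^2\Big)^{1/2}\le\sqrt{m\,\|y\|_1\|\mathbf Ay\|_1}.$$
Multiply by $c_j$ and sum over $j=O(\log n)$, where $c_j/c_{j+1}=O(\log n)$. The remaining values of $j$ contribute $O(1)=O(N_v)$ to $M_v$. This proves the first claim. The two averages follow from $\sum_v\mathbf A^j\mathbf e_v=\mathbf 1$. ∎

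### A.4 Proof of Lemma 9

It suffices to treat one basis state of the algorithm. Let $\psi_R$ be the coefficients of the corresponding component of $\psi_t$. Split $E_u$ into $E_u^+$, which maps $R$ to records $R'\succ R$, and $E_u^-$, which maps in the opposite direction. By Cauchy–Schwarz,
$$\sum_u\|E_u^+\psi\|^2\le\sum_{R'}\mathrm{dn}(R')\sum_{R\prec R'}\sum_ue_u(R,R')^2|\psi_R|^2\le\sum_Rf(R)|\psi_R|^2,$$
$$\sum_u\|E_u^-\psi\|^2\le\sum_R\mathrm{up}(R)\sum_{R'\succ R}|\psi_{R'}|^2\le\sum_{R'}f(R')|\psi_{R'}|^2 .$$
The lemma follows from $\|E_u\psi\|^2\le2\|E_u^+\psi\|^2+2\|E_u^-\psi\|^2$. ∎
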